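\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\pf}[1]{\noindent\textbf{#1}}
\newcommand{\stp}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{Uniqueness and Hyperbolicity of All Multicritical Fixed Points\\
in the Local Potential Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all real global fixed points of Felder's renormalization group
equation for a scalar field in every dimension $d>2$, with no assumption on
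parity or growth. Besides the Gaussian and the high temperature fixed points,
there is exactly one $n$--well fixed point for each $n\geq2$ with
$d<2+2/(n-1)$, and there are no others. Each $n$--well fixed point is even and
hyperbolic, with exactly $n-1$ nonconstant relevant even directions. The proof
extends to a damped Toda oscillator the period monotonicity and the Sturm
comparison that Guidi and Marchetti used for $d=2$. The classification carries
over to the Wetterich equation with optimized cutoff, confirming the numerical
picture of Codello. It also gives the exact number of positive solutions of a
logarithmic Schr\"odinger equation with repulsive harmonic potential.
\end{abstract}

\section{Introduction}

Let $d>2$ be a real number. In the local potential approximation, the effective
potential of a one--component scalar field evolves under the renormalization
group (RG) according to
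\begin{equation}\label{pde}
u_t-\frac12u_{\varphi\varphi}+\frac{d-2}{2}\,\varphi\,u_\varphi-d\,u
+\frac12u_\varphi^2=0 .
\end{equation}
By a \emph{fixed point} we mean a real $C^2$ solution, defined on the whole
line, of
\begin{equation}\label{stat}
\frac12u''-\frac{d-2}{2}\,\varphi\,u'+d\,u-\frac12(u')^2=0 .
\end{equation}
Two fixed points are explicit: the Gaussian one, $u_0^*=0$, and the high
temperature one, $u_2^*=\varphi^2-1/d$. Put $d_n=2+2/(n-1)$. We prove that for
each $n\geq2$ with $d<d_n$ there is exactly one fixed point $u_{2n}^*$ with $n$
local minima, that it is even, and that this list is complete.

Our second result concerns the linearization of (\ref{pde}) at $u_{2n}^*$. Zero
is never an eigenvalue, and among nonconstant even eigenfunctions exactly $n-1$
are unstable. Thus the number of relevant couplings found by perturbation
theory just below $d_n$ is the correct one on the entire interval $2<d<d_n$.

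There are two reasons for asking these questions. The first is physical. The
Landau--Ginzburg picture assigns one universality class to each interaction
$\varphi^{2n}$, and (\ref{pde}) is the simplest nonperturbative setting in which
this can be tested. The picture can fail in neighbouring problems. Multicritical
fixed points are observed numerically to collide with new, nonperturbative ones
in $O(N)$ models at large $N$ \cite{YD}, and for complex potentials when a field
renormalization is included \cite{BEZ}. The second reason is mathematical.
Equation (\ref{stat}) is a nonautonomous boundary value problem on the line, and
the solutions in question oscillate any number of times. For such solutions
uniqueness is usually much harder than existence.

The existence of $u_{2n}^*$ for $2<d<d_n$ is due to Felder \cite{F}. Lima
\cite{L} studied the range $d\geq3$, showing that the nontrivial fixed points
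disappear for $d\geq4$ and that only the double well is left for $3\leq d<4$.
For the hierarchical model with finite blocks, the double well was constructed
by Bleher and Sinai \cite{BS} near $d=4$ and by Koch and Wittwer \cite{KW} at
$d=3$. Below three dimensions, where the fixed points with $n\geq3$ live, the
count of solutions and of unstable directions has rested on expansions near
$d_n$ and on numerical shooting \cite{M1,Co,B}. We know of no earlier proof of
uniqueness or hyperbolicity for $n\geq3$ away from the thresholds, nor of one
that excludes asymmetric fixed points for all $d>2$. Codello \cite{Co} observed
the same sequence of solutions for the Wetterich equation with optimized cutoff
and asked for an analytic confirmation. Corollary \ref{wett} supplies it.

The key idea comes from the work of Guidi and Marchetti \cite{GM} on the
hierarchical Coulomb gas, which is the case $d=2$ with periodic boundary
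conditions. There the stationary equation is a Toda oscillator. Uniqueness
follows because its period increases with the energy, by Chicone's criterion
\cite{C}, and stability is decided by Sturm comparison with an explicit test
function. For $d>2$ the oscillator acquires a friction proportional to the field.
There are no periodic orbits, and the test function of \cite{GM} has the wrong
sign on part of every second arch of the solution. We repair it by adding a delay
proportional to the amplitude of the oscillation, and we show that the outermost
arch always supplies enough delay. The result, Proposition \ref{mono}, replaces
the monotonicity of the period. Deducing uniqueness from the sign of a variation
is a classical shooting strategy; see Coffman \cite{Cof}.

Section \ref{flow} rewrites (\ref{stat}) as a damped oscillator. Section
\ref{half} shows that the solutions defined on a half--line form a
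one--parameter family. The classification, Theorem \ref{main}, is proved in
Section \ref{equil}; the proof recovers Felder's existence theorem along the way.
Hyperbolicity is Theorem \ref{stab} in Section \ref{stability}.

\section{The Fixed Point Equation}\label{flow}

Set
\[
\eps=\frac{d-2}{d+2}\in(0,1),\qquad x=\sqrt{d+2}\,\varphi,\qquad
v(x)=\frac{2}{\sqrt{d+2}}\,u'(\varphi).
\]
Differentiating (\ref{stat}) gives
\begin{equation}\label{ode}
v''=(v+\eps x)\,v'-v .
\end{equation}
Conversely, a solution of (\ref{ode}) on $\mathbb R$ determines $u$ up to a
constant, and (\ref{stat}) fixes the constant. The fixed points $u_0^*$ and
$u_2^*$ become $v=0$ and $v=(1-\eps)x$. The condition $d<d_n$ becomes
$(2n-1)\eps<1$. If $v(x)$ solves (\ref{ode}), so does $-v(-x)$.

Along a solution we use the notation
\begin{gather*}
w=v',\qquad r=1-w,\qquad \gamma=\eps x,\qquad b=v+\gamma,\qquad
p=w'=bw-v=\gamma w-rv,\\
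y=(1-\eps)x-v,\qquad s=y'=r-\eps,\qquad \rho=\exp\Big(-\int_0^xb\Big).
\end{gather*}
Direct differentiation yields
\begin{equation}\label{id}
(\rho w)'=-\rho v,\qquad (\rho r)'=-\rho\gamma,\qquad
(\rho s)'=-\eps\rho y,\qquad (\rho p)'=-\rho ws .
\end{equation}
The variational equation of (\ref{ode}) is
\begin{equation}\label{var}
f''=bf'-rf .
\end{equation}
For a solution $f$ of (\ref{var}) put $K=\rho\,(wf'-pf)$. Then
\begin{equation}\label{wr}
K'=-\eps\rho wf,\qquad \big(\rho\,(wf-vf')\big)'=-\rho vwf .
\end{equation}

For $w<1$ define
\[
G=2\int_0^1\frac{t\,dt}{1-tw}=\frac{-2w-2\ln(1-w)}{w^2},\qquad
\Lambda=1-rG-\frac w3=2w^2\int_0^1\frac{t^2(1-t)}{1-tw}\,dt .
\]
Jensen's inequality, applied to both integrals, gives
\begin{equation}\label{jensen}
G\geq\frac1{1-\frac23w},\qquad \Lambda\geq\frac{w^2}{6\,(1-\frac35w)} .
\end{equation}
In particular
\begin{equation}\label{Gb}
G\geq1+\tfrac23w\quad(w\geq0),\qquad\quad
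G\leq1,\quad rG\geq1+\frac{|w|}{3+2|w|}\quad(w\leq0).
\end{equation}
The \emph{amplitude} $\cA=(v^2+Gw^2)^{1/2}$ satisfies
\begin{equation}\label{amp}
\cA\cA'=\gamma w^2/r .
\end{equation}
So $\cA$ is nondecreasing for $x\geq0$ while $w<1$. The sets
$\{\cA\leq c\}$ are compact in the half--plane $w<1$.

\begin{remark}
In terms of $q=\ln r$ one has $\cA^2/2=v^2/2+e^q-q-1$. For $\eps=0$ this is the
conserved Toda energy of \cite{GM}, and $1-rG$ is the usual integrand in the
formula for the derivative of the period with respect to the energy.
\end{remark}

\section{Existence, Uniqueness and Differentiability on a Half--Line}
\label{half}

Let $X=2/\eps$. Beyond this point the oscillator is overdamped, and the value
$v(X)$ can serve as shooting parameter.

\begin{theorem}\label{family}
For each $a\geq0$ equation (\ref{ode}) has exactly one solution $v_a$ on
$[0,\infty)$ with $v_a(X)=a$. There is none for $a<0$. For $a>0$ one has $r>0$
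on $[0,\infty)$ and
\begin{equation}\label{region}
0<w<\min(1,v)\qquad\text{on }[X,\infty).
\end{equation}
The map $a\mapsto(v_a,v_a')$ is differentiable on $[0,\infty)$, locally
uniformly in $x$. The derivative $f=\partial_av_a$ solves (\ref{var}), with
$f(X)=1$ and $0\leq f'\leq f$ on $[X,\infty)$.
\end{theorem}

\pf{Proof.} There are three parts. The first finds the region in which a
solution must lie, the second constructs a solution there, and the third
compares two solutions.

\stp{Part I: Necessary conditions.} Let $v\not\equiv0$ be a solution on
$[0,\infty)$. Suppose $r(x_0)\leq0$ for some $x_0>0$. By (\ref{id}), $w>1$ on
$(x_0,\infty)$. From $w'=\gamma w+(w-1)v$ we get first $w\to\infty$ and then
$w'\geq vw/2$ for large $x$. Hence $v'\geq v^2/4-C$, and $v$ blows up. So $w<1$
on $(0,\infty)$.

The inequalities $w\geq v\geq0$ cannot hold at any $x\geq X$, because
\[
(w-v)'=(b-1)(w-v)+(b-2)v
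\]
would then force $w\to\infty$.

Suppose $v(x_0)<0$ with $x_0\geq X$. By the last paragraph $v$ cannot return to
zero. Also $w<0$ on $[x_0,\infty)$, for otherwise $w'=\gamma w-rv>0$ would bring
$v$ back to zero. Then $(\rho p)'>0$, so $p$ has eventually one sign and $w$ has
a limit $l\in[-\infty,0]$. If $l<0$, then $p/x=\eps w-rv/x$ tends to
$l(l-1+\eps)\in(0,\infty]$. If $l=0$, then eventually $p>0$ and $b>0$, so
$p'=bp-ws>0$. In both cases $w\to+\infty$, a contradiction.

Finally, if $v\geq0\geq w$ at some $x\geq X$, then $w'=\gamma w-rv<0$ drives $v$
below zero. This proves (\ref{region}).

\stp{Part II: Existence.} Fix $v(X)=a>0$ and let $w(X)$ range over
$[0,\min(1,a)]$. Inside the region (\ref{region}) a solution cannot blow up. At
the boundary we have $w'<0$ if $w=0$, $w'>0$ if $w=1$, and $(w-v)'>0$ if $w=v$.
The slopes that leave through $w=0$ and those that leave through $w=\min(1,v)$
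therefore form disjoint, nonempty, relatively open sets. Some slope lies in
neither, and its solution stays in (\ref{region}).

For this solution $\rho r\to0$ at infinity. Hence
$\rho r=\int_x^\infty\rho\gamma>0$ as we continue it to the left in $x\geq0$. By
(\ref{amp}) it remains in a compact set, so it extends to $x=0$.

\stp{Part III: Uniqueness and differentiability.} We need a linear dichotomy.

\begin{lemma}\label{slow}
Let $\delta\not\equiv0$ solve $\delta''=\beta\delta'-\varrho\delta$ on
$[X,\infty)$, where $\beta\geq\eps x$ and $0\leq\varrho\leq1$ are continuous.
Either $\delta$ has no zero and $0\leq\delta'/\delta\leq1$ throughout, in which
case we call $\delta$ \emph{slow}, or $|\delta'|\geq c\,e^{\eps x^2/2-x}$ for
large $x$, with $c>0$. Slow solutions are unique up to a factor.
\end{lemma}

\pf{Proof.} If $\delta'>\delta\geq0$ at some point, this persists, since then
$(\delta'-\delta)'\geq(\beta-1)(\delta'-\delta)$. The second alternative
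follows. If $\delta>0>\delta'$ at some point, $\delta$ is concave until it
vanishes with negative slope, and the previous case applies to $-\delta$. Up to
sign, these are the only ways for $\delta$ not to be slow. A combination of slow
solutions that vanishes at $X$ is not slow and has derivative $O(e^x)$, so it is
zero. \fin

The difference $\delta=\tilde v-v$ of two distinct solutions on $[0,\infty)$
satisfies $\delta''=\tilde b\,\delta'-r\delta$. By Part I we have
$|\delta'|\leq1$ on $[X,\infty)$, so $\delta$ is slow. This gives uniqueness and
shows that $a\mapsto v_a'(X)$ is Lipschitz. As $\tilde a\to a$, every limit point
of the quotients $\delta/(\tilde a-a)$ is a slow solution of (\ref{var}) equal to
$1$ at $X$. There is only one such solution, so the quotients converge. \fin

On $[X,\infty)$ we have $\rho=O(e^{-\eps x^2/2})$, while $v,w,p,f,f'$ are
$O(e^x)$. We may therefore integrate (\ref{id}), (\ref{wr}) and similar
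identities up to $+\infty$ with no boundary term there.

\section{Equilibrium Solutions}\label{equil}

\begin{theorem}\label{main}
Let $d>2$. The fixed points of (\ref{pde}) are $u_0^*=0$,
$u_2^*=\varphi^2-1/d$, and exactly one further function $u_{2n}^*$ for each
integer $n\geq2$ with $d<d_n$. The function $u_{2n}^*$ is even. It has exactly
$2n-1$ critical points, all nondegenerate, of which $n$ are minima, and
$u_{2n}^*(\varphi)/\varphi^2\to1$ as $|\varphi|\to\infty$.
\end{theorem}

For $a>0$ the zeros of $v_a$ in $[0,\infty)$ are simple and lie in $[0,X)$. We
denote them by $z_1>z_2>\cdots$. The theorem follows from a monotonicity
property of the family $v_a$.

\begin{proposition}\label{mono}
Let $a>0$, $v=v_a$ and $f=\partial_av_a$. Then $K>0$ on $[0,\infty)$, and
$fw>0$ at every zero of $v$ in $[0,\infty)$.
\end{proposition}

\pf{Proof of Theorem \ref{main}.} At $x=0$ we have $p=-rv$, and so
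\[
\partial_a(\cA^2/2)=vf+wf'/r=K/(\rho r)>0 .
\]
Thus $\cA(0)$ is a strictly increasing function of $a$. If $v\not\equiv0$ solves
(\ref{ode}) on $\mathbb R$, then $v(x)$ and $-v(-x)$ both restrict to members of
the family, and they have the same $\cA(0)$. Hence they coincide, and $v$ is
odd. The nonzero fixed points therefore correspond exactly to the values $a>0$
with $v_a(0)=0$.

Let $N(a)$ be the number of zeros of $v_a$ in $(0,\infty)$. Every zero
$z\geq0$ moves with velocity $\partial_az=-f/w<0$. So $N$ is locally constant
except at the points $a_0$ where $v_{a_0}(0)=0$. At such a point $N=N(a_0)+1$
just to the left and $N=N(a_0)$ just to the right. The solution $(1-\eps)x$ has
$N=0$. Consequently there is exactly one odd solution with $N=k$ for each
$0\leq k<N(0+)$, and no other nonzero one.

It remains to compute $N(0+)$. By Theorem \ref{family}, $v_a/a$ converges in
$C^1[0,X]$, as $a\downarrow0$, to the slow solution $H$ of
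$H''-\eps xH'+H=0$. The zeros of $v_a$ move to the right as $a$ decreases, so
none tends to the origin. Hence $N(0+)$ is the number of zeros of $H$ in
$(0,\infty)$. By Sturm's oscillation theorem \cite[Ch.~9]{T}, since $H$ is square
integrable for the weight $e^{-\eps x^2/2}$ on $(0,\infty)$, this is the number
of Dirichlet eigenvalues of $-\partial_x^2+\eps x\partial_x$ on $(0,\infty)$
that are less than $1$. These eigenvalues are $(2j-1)\eps$, $j\geq1$, with the
odd Hermite polynomials as eigenfunctions. So the solution with $k=n-1$ exists if
and only if $(2n-1)\eps<1$. It has $2n-1$ simple zeros on $\mathbb R$ and is
positive for large $x$.

For $n\geq2$, Lemma \ref{outer} below shows that $w$ increases to a limit
$l\in(0,1-\eps]$. Then $p/x\to l(l-1+\eps)$, and this must vanish because $w$ is
bounded. So $l=1-\eps$, which means $u_{2n}^*/\varphi^2\to1$. \fin

\pf{Proof of Proposition \ref{mono}.} Let $J=[z_1,\infty)$, or $J=[0,\infty)$
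if $v$ has no zero. On $J$ we have $\rho w=\int_x^\infty\rho v>0$, and by
(\ref{wr})
\begin{equation}\label{int}
\rho\,(wf-vf')=\int_x^\infty\rho vwf,\qquad K=\eps\int_x^\infty\rho wf .
\end{equation}
At a largest zero of $f$ in $J$ the first identity would have a nonpositive left
side and a positive right side. So $f>0$ and $K>0$ on $J$, and
$\rho f'=\int_x^\infty\rho rf>0$ there. This proves the proposition unless
$z_1>0$, which we now assume. A subscript $1$ denotes the value at $z_1$.

Introduce
\[
h=rGw,\qquad P=\rho\,(hf-vf'),\qquad D=wh-vp=r\cA^2-\gamma vw .
\]
Then $\rho Df=vK+wP$. From $dh/dw=2-G$ and (\ref{var}) we get
\[
P'=\rho\big[(h-w)f'+\big((2-G)p-bh+rv\big)f\big].
\]
Substituting $\rho wf'=K+\rho pf$ reduces this to
\begin{equation}\label{Pp}
P'=-(1-rG)K-\gamma(G-1)\rho wf .
\end{equation}
Let $\theta$ be any $C^1$ function and $Q=P-\theta K$. Then
$\rho Df=(v+\theta w)K+wQ$, and (\ref{wr}) and (\ref{Pp}) become
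\begin{equation}\label{coop}
\begin{aligned}
-DK'&=\eps w(v+\theta w)\,K+\eps w^2\,Q,\\
-DQ'&=\cB\,K+w^2\big(\gamma(G-1)-\eps\theta\big)\,Q,
\end{aligned}
\end{equation}
where
\begin{equation}\label{B}
\cB=D\,(\theta'+1-rG)+w\,(v+\theta w)\big(\gamma(G-1)-\eps\theta\big).
\end{equation}
If $D>0$ and $\cB\geq0$, this linear system preserves the positive quadrant as
$x$ decreases. We shall verify both inequalities on $[0,z_1]$ for
\begin{equation}\label{theta}
\theta=F\cA-\frac v3,\qquad F=\frac{\gamma\,(x+1)}{2}.
\end{equation}
The first step is to estimate the outermost arch.

\begin{lemma}\label{outer}
We have $s>0$ and $p>0$ on $[z_1,\infty)$. Moreover,
\begin{equation}\label{apr}
\gamma_1\leq r_1(1+r_1-\eps),\qquad P_1/K_1\geq z_1G_1w_1 .
\end{equation}
\end{lemma}

\pf{Proof.} The function $y$ solves $y''=by'-\eps y$, and $y(z_1)>0$. By Lemma
\ref{slow} it has no zero in $[X,\infty)$. By (\ref{id}),
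\[
\rho\,(wy-vs)=(1-\eps)\int_x^\infty\rho vy .
\]
At a largest zero of $y$ in $(z_1,\infty)$ the two sides would have opposite
signs. So $y>0$ on $[z_1,\infty)$, and (\ref{id}) gives first $s>0$ and then
$p>0$. In particular $v$, $w$, $b$ and $f$ increase on this interval.

Let $\langle\cdot\rangle$ be the average over $(z_1,\infty)$ with weight $\rho$,
and let $I=\rho_1^{-1}\int_{z_1}^\infty\rho$. Integrating $\rho'=-\rho b$ and
(\ref{id}), we find
\[
I\langle b\rangle=1,\qquad I\langle v\rangle=w_1,\qquad
I\langle\gamma\rangle=r_1 .
\]
Hence $m:=\gamma_1I\leq r_1<1$. By (\ref{int}) and Chebyshev's inequality for
increasing functions,
\[
\frac{P_1}{K_1}=r_1G_1\frac{\langle vwf\rangle}{\eps\langle wf\rangle}
\geq\frac{r_1G_1w_1}{\eps I}\geq z_1G_1w_1 .
\]

Suppose $\gamma_1\geq1$. Integrate
$\big(\rho w(p-w)\big)'=\rho\big[(p-w)^2+(b-s-1)w^2\big]$ and use
$p_1=\gamma_1w_1$. This gives $\langle(b-s-1)w^2\rangle\leq0$. Both $b-s$ and
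$w^2$ increase, so $\langle b-s\rangle\leq1$. Thus
$1/I\leq1+s_1=1+r_1-\eps$, and $\gamma_1\leq r_1/I$ finishes this case.

Suppose $\gamma_1\leq1$. Since $b'=w+\eps<1$, an integration by parts gives
\[
I^{-2}\leq\langle b^2\rangle=\langle b'\rangle+\gamma_1/I\leq1+\gamma_1/I,
\]
that is, $I^2+\gamma_1I\geq1$. It follows that $I+\gamma_1I^2\geq1$. This is
clear if $I\geq1$, and otherwise the two left sides differ by
$I(1-I)(1-\gamma_1)\geq0$. Hence $m(1+m)\geq\gamma_1$. Next, $w<1-\eps$ implies
$v\leq(1-\eps)(b-\gamma_1)$, and averaging gives $w_1\leq(1-\eps)(1-m)$.
Therefore
\[
r_1(1+r_1-\eps)\geq\big(\eps+(1-\eps)m\big)\big(1+(1-\eps)m\big).
\]
For fixed $m$ the right side is concave in $\eps$. It equals $m(1+m)$ at
$\eps=0$ and $1$ at $\eps=1$, so it is at least $\gamma_1$. \fin

Write $\tau=r_1^{1/3}\in(0,1)$ and $\bg=\gamma+\eps$.

\begin{lemma}\label{inner}
The following hold on $[0,z_1]$.
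\begin{enumerate}
\item[(a)] $\cA\leq\frac32(\tau^{-1}-\tau)$ and $\bg\leq2\tau^3$.
\item[(b)] If $w\geq0$, then $r\geq r_1e^{v^2/2}$. If $w\leq0$, then
$G^{-1}\leq1+\frac23|w|\leq\tau^{-2}$.
\item[(c)] $D>0$.
\item[(d)] At every point where $v\leq0<w$ does not hold,
\[
\frac{\gamma}{2\tau}+\frac{\bg\cA}{2\tau^2}+\eps\leq1 .
\]
\end{enumerate}
\end{lemma}

\pf{Proof.} (a) With $\lambda=-\ln r_1$ we have
$\cA_1^2/2=e^{-\lambda}-1+\lambda\leq\lambda^2/2$. Hence
$\cA\leq\cA_1\leq-3\ln\tau\leq\frac32(\tau^{-1}-\tau)$. Also $\eps<r_1$, because
$s_1>0$. So (\ref{apr}) gives
$\gamma_1+\eps\leq r_1+r_1^2+\eps(1-r_1)\leq2r_1$.

(b) If $w\geq0$, the inequality $\cA\leq\cA_1$ gives $w\leq w_1$ and then
$\ln(r/r_1)\geq v^2/2+w_1-w\geq v^2/2$. If $w\leq0$, put
$q=(1+\frac23|w|)^{1/2}$. By (\ref{jensen}), $G^{-1}\leq q^2$, so
$|w|\leq q\cA$. Then $q-q^{-1}\leq\frac23\cA\leq\tau^{-1}-\tau$, so
$q\leq\tau^{-1}$.

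(c) It suffices to have $\gamma<2r\sqrt G$. We know $\gamma<2r_1<2$. If $w\geq0$
then $r\sqrt G\geq r_1$, and if $w\leq0$ then $r\sqrt G\geq1$.

(d) The ratio $\sigma=-v/w$ vanishes at $z_1$ and satisfies
$-\sigma'=1+b\sigma+\sigma^2$. As $x$ decreases it becomes positive and stays so
while $w>0$. There $b<2$, so $-\sigma'\leq(1+\sigma)^2$, and $\sigma$ needs an
interval of length at least $1$ to become infinite. The points in question
therefore satisfy $x\leq z_1-1$, that is, $\bg\leq\gamma_1$. By (a) and
(\ref{apr}), the left side in (d) is at most
\[
\frac{\gamma_1}{2\tau^3}(\tau^2+\tau\cA)+\frac\eps2
\leq\frac{(1+\tau^3-\eps)(3-\tau^2)}4+\frac\eps2
\leq\frac{(1+\tau^3)(3-\tau^2)}4 .
\]
Finally,
$4-(1+\tau^3)(3-\tau^2)=(1-\tau)(1+\tau+2\tau^2-\tau^3-\tau^4)\geq0$. \fin

\begin{lemma}\label{barrier}
For $\theta$ given by (\ref{theta}) we have $\cB\geq0$ on $[0,z_1]$.
\end{lemma}

\pf{Proof.} We have $F'=\gamma+\eps/2$ and $\eps F=\gamma\bg/2$. By (\ref{amp}),
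\[
\theta'+1-rG=F'\cA+\frac{F\gamma w^2}{r\cA}+\Lambda .
\]
Inserting this in (\ref{B}) and collecting terms, we obtain
\begin{equation}\label{Bdec}
\cB=D\Lambda+\cA\,\cC+\Big(1-\frac w3\Big)vw\Big(\gamma(G-1)+\frac{\eps v}3\Big),
\end{equation}
with
\[
\cC=F'D-\frac{\gamma\bg}2\Big(1-\frac{2w}3\Big)vw
+\frac{\gamma^2\bg}{2\eps}\,\Sigma\,w^2,\qquad
\Sigma=G-\frac{\gamma vw}{r\cA^2}-\frac{\bg\cA}2 .
\]
Put $V=|v|$ and $W=|w|$, and note that $VW\leq\cA^2/(2\sqrt G)$. The letters
(a)--(d) refer to Lemma \ref{inner}.

\stp{Case 1: $w\leq0$.} Here $r=1+W$ and $rG\geq1$. By (b) and (d),
\begin{equation}\label{Sig}
\frac\Sigma G\geq1-\frac\gamma{2\tau}-\frac{\bg\cA}{2\tau^2}\geq\eps .
\end{equation}
By (\ref{jensen}), $0\leq(1+W/3)(1-G)\leq\frac23W$. So the last term of
(\ref{Bdec}) is at least
\[
-\tfrac23\gamma VW^2-\tfrac\eps3V^2W-\tfrac\eps9V^2W^2 .
\]
The third of these terms is absorbed by $D\Lambda$. Indeed $r\Lambda\geq W^2/6$
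by (\ref{jensen}), and (d) gives
\[
D\geq rV^2+W^2-\gamma VW\geq(r-\gamma^2/4)V^2\geq r(1-\gamma/2)V^2\geq\eps rV^2 .
\]
Since $V\leq\cA$, we are left with
$\cB/\cA\geq\cC-\frac23\gamma W^2-\frac\eps3VW$.

Next we bound the cubic cross term in $\cC$. By (a) and (b) we have
$\bg^2(3+2W)\leq12$. Using (\ref{Gb}) and $\gamma\leq F'$,
\[
\frac{\gamma\bg}3VW^2\leq\frac\gamma3WV^2+\frac{\gamma\bg^2}{12}W^3
\leq\frac{F'}3WV^2+F'(rG-1)W^2 .
\]
Together with (\ref{Sig}) this yields
\[
\frac\cB\cA\geq F'\big(1+\tfrac23W\big)V^2
+\big(F'-\tfrac23\gamma+\tfrac12\gamma^2\bg\,G\big)W^2
-\big(\tfrac32\gamma^2+\gamma\eps+\tfrac\eps3\big)VW .
\]
The coefficients of $V^2$ and $W^2$ are positive. As $(1+\frac23W)G\geq1$, their
product is at least $F'(F'-\frac23\gamma+\frac12\gamma^2\bg)$. Now
\begin{multline*}
4F'\big(F'-\tfrac23\gamma+\tfrac12\gamma^2\bg\big)
-\big(\tfrac32\gamma^2+\gamma\eps+\tfrac\eps3\big)^2\\
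=\gamma^2\Big(\frac43-\frac{\gamma^2}4\Big)+\eps\gamma\Big(\frac83-\gamma\Big)
+\eps^2\Big(\frac89-\frac{2\gamma}3\Big).
\end{multline*}
For $0\leq\gamma\leq2$ and $\eps<1$ the first term on the right is nonnegative
and the second is at least $\frac23\eps^2\gamma$. So the right side is
nonnegative, and $\cB\geq0$.

\stp{Case 2: $w>0$ and $v>0$.} The first and last terms of (\ref{Bdec}) are
nonnegative, so it is enough to show $\cC\geq0$. By (a) and (b),
$\gamma\leq2r$. By (\ref{jensen}), $G^{-1/2}\leq1-w/3=r+\frac23w$. Hence, using
(\ref{Gb}) and (d),
\[
\Sigma\geq G-\frac\gamma{2r\sqrt G}-\frac{\bg\cA}2
\geq1-\frac\gamma2-\frac{\bg\cA}2\geq\eps .
\]
Let $\kappa=\bg/(2F')\in[0,1]$ and $\eta=1-\frac23w\in(\frac13,1)$. Then
\[
\cC/F'\geq rv^2+(rG+\kappa\gamma^2)w^2-\gamma(1+\kappa\eta)vw .
\]
We have $4r^2G\geq\gamma^2/\eta$ and $4r=6\eta-2$. So this form is nonnegative
provided
\[
(1+\kappa\eta)^2\leq\eta^{-1}+(6\eta-2)\kappa .
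\]
By convexity it suffices to check $\kappa=0$, which is clear, and $\kappa=1$.
The latter reads $\eta(1-\eta)(3-\eta)\leq1$, and it holds because
$\eta(1-\eta)\leq\frac14$.

\stp{Case 3: $w>0$ and $v\leq0$.} By (a),
$\Sigma\geq1-\frac32\tau^2(1-\tau^2)>0$. So $D\geq r\cA^2$ and
$\cC\geq\gamma r\cA^2$. The definition of $\Lambda$ gives
$(1-w/3)(G-1)=\frac23wG-\Lambda\leq\frac23wG$. Therefore
\[
\cB\geq r\cA^2\Lambda+\gamma r\cA^3-\tfrac23\gamma VGw^2 .
\]
From $\cA^2=V^2+Gw^2$ we get $\cA^2\geq Gw^2$ and
$\cA^3\geq\frac{3\sqrt3}2VGw^2\geq\frac52VGw^2$. By (\ref{apr}) and (b),
\[
\gamma V\leq r(1+r)\,Ve^{-V^2/2}\leq r(1+r)/\sqrt e .
\]
By (\ref{jensen}), $\Lambda\geq5(1-r)^2/(6(2+3r))$. Since $5\sqrt e/6>1.37$,
these bounds give
\[
\cB\geq\gamma VGw^2\left[\frac{1.37\,(1-r)^2}{(1+r)(2+3r)}+\frac{5r}2-\frac23\right].
\]
The bracket, multiplied by $3(1+r)(2+3r)$, equals
$0.11-3.22\,r+35.61\,r^2+22.5\,r^3$. This is positive for $r>0$, because
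$3.22^2<4\cdot0.11\cdot35.61$. \fin

\pf{Completion of the proof of Proposition \ref{mono}.} At $z_1$ we have
$\cA_1=\sqrt{G_1}\,w_1$ and $F_1=z_1(\gamma_1+\eps)/2<z_1$. By (\ref{apr}),
$\theta_1<z_1G_1w_1\leq P_1/K_1$. So $K$ and $Q$ are both positive at $z_1$. By
Lemmas \ref{inner} and \ref{barrier}, the off--diagonal coefficients of
(\ref{coop}), read as a system in the variable $-x$, are nonnegative. Hence
$K>0$ and $Q>0$ on $[0,z_1]$. At a zero of $v$ in this interval,
$\theta=F\cA\geq0$, and so $\rho rG\,wf=P=Q+\theta K>0$. \fin

\begin{remark}
The line $Q=0$ in the $(f,f')$ plane is spanned by a vector with first component
$v+\theta w=v(1-w/3)+F\cA w$. For $\eps=0$ this is $v(1-w/3)$, which after
rescaling is the test function $\chi$ of \cite{GM}. The term $F\cA w$ shifts its
zeros towards the origin. This is the delay mentioned in the introduction.
\end{remark}

Two other equations are equivalent to (\ref{ode}). The first is the fixed point
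equation of the Wetterich flow with optimized cutoff and no anomalous dimension,
equation (3) of \cite{Co}. Its relation to (\ref{stat}) by a Legendre transform
is due to Morris \cite{M2}.

\begin{corollary}\label{wett}
Let $d>2$ and $c>0$. The $C^2$ solutions on $\mathbb R$ of
\[
d\,U-\frac{d-2}2\,\xi\,U'=\frac c{1+U''},\qquad 1+U''>0,
\]
are the constant $c/d$ and exactly one $n$--well solution for each $n\geq2$ with
$d<d_n$. All of them are even.
\end{corollary}

\pf{Proof.} Put $\xi=ky$ and $U'=kv$, with $k^2=2c/((d+2)(1-\eps)^2)$. The
differentiated equation is
\[
(1-\eps)^2\frac d{dy}\,\frac1{1+v_y}=v-\eps yv_y .
\]
The change of variable $x=(y+v)/(1-\eps)$ turns it into (\ref{ode}), with
$s=(1-\eps)/(1+v_y)>0$. It remains to match the domains.

If $s>0$, then $rG\geq\eps$, and (\ref{amp}) gives $|\cA'|\leq|x|\cA$. So $v$ is
bounded on bounded $x$--intervals, and a solution defined for all $y$ is defined
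for all $x$. Conversely, $u_0^*$ gives the constant, and $u_2^*$ is excluded
because it has $s=0$. For $u_{2n}^*$ with $n\geq2$ we have $s>0$ everywhere, by
Lemmas \ref{outer} and \ref{inner}(b). Also
$s=\eps\rho^{-1}\int_x^\infty\rho y\geq c'/x$ for large $x$, with $c'>0$, since
$y$ is positive and increasing and $b\leq x$. So $y$ maps $\mathbb R$ onto
$\mathbb R$. \fin

The second is a stationary logarithmic Schr\"odinger equation, for which Carles
and Su \cite{CS} exhibited two Gaussian solutions.

\begin{corollary}
Let $0<\omega<1/2$. The positive solutions on $\mathbb R$ of
\[
\Psi''+\omega^2\xi^2\Psi+\Psi\ln\Psi^2=0
\]
are two Gaussians and exactly one further solution for each $n\geq2$ with
$\omega<\sqrt{2n-1}/(2n)$. All of them are even.
\end{corollary}

\pf{Proof.} Define $\eps\in(0,1)$ by $\omega=\sqrt\eps/(1+\eps)$. Put
$\xi=\sqrt{(1+\eps)/2}\;x$ and $b=-(\ln\Psi^2)_x$. Dividing the equation by
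$\Psi$ and differentiating gives $b''=bb'-(1+\eps)b+\eps x$. This is (\ref{ode})
for $v=b-\eps x$. The function $b$ determines $\Psi$ up to a factor, which the
equation fixes. Now apply Theorem \ref{main}. \fin

\section{Stability}\label{stability}

The linearization of (\ref{pde}) at a fixed point is $g_t=\mathcal Lg$, where, in
the variable $x$,
\[
\mathcal L=d-\frac{d+2}2\,M,\qquad M=-\partial_x^2+b\,\partial_x .
\]
We consider it on $L^2(\mathbb R,\rho\,dx)$. Up to a constant factor the weight
is $\exp(-2u-\frac{d-2}2\varphi^2)$.

\begin{theorem}[Hyperbolicity]\label{stab}
Let $n\geq2$ and $2<d<d_n$. At $u_{2n}^*$ the spectrum of $\mathcal L$ consists
of simple eigenvalues $\lambda_0>\lambda_1>\cdots$, the $j$--th eigenfunction has
parity $(-1)^j$, and
\[
\lambda_0=d,\qquad\lambda_1=\frac{d+2}2,\qquad\lambda_{2n-1}=\frac{d-2}2,
\qquad\lambda_{2n}<0 .
\]
In particular zero is not an eigenvalue, and exactly $n-1$ nonconstant even
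eigenfunctions are unstable.
\end{theorem}

\pf{Proof.} The operator $M$ is unitarily equivalent to
$-\partial_x^2+b^2/4-b'/2$, whose potential is even and tends to $+\infty$. By
Sturm--Liouville theory \cite[Ch.~9]{T}, its spectrum consists of simple
eigenvalues $\mu_0<\mu_1<\cdots$, and the $j$--th eigenfunction has exactly $j$
zeros and parity $(-1)^j$. We have $M1=0$, $My=\eps y$ and $Mv=v$, and the
functions $1$, $y$, $v$ have $0$, $1$ and $2n-1$ zeros. This gives $\lambda_0$,
$\lambda_1$ and $\lambda_{2n-1}$. The claim $\lambda_{2n}<0$ is equivalent to
$\mu_{2n}>1+\eps$.

We first count the zeros of $f=\partial_av_a$. The zeros of $v$ in $[0,\infty)$
are $z_1>\dots>z_n=0$. Between two consecutive ones $w$ vanishes exactly once,
because $p=-v$ wherever $w=0$. By Proposition \ref{mono}, the ratio $f/w$ is
positive at each $z_j$, and $(f/w)'=K/(\rho w^2)>0$. Also $f\neq0$ where $w=0$,
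since $K>0$. So on $(z_{j+1},z_j)$ the ratio increases to $+\infty$, and then
from $-\infty$ to a positive value. It has exactly one zero there. As $f>0$ on
$[z_1,\infty)$, the function $f$ has exactly $n-1$ zeros in $(0,\infty)$, and
$f(0)\neq0$.

Now suppose that $\mu=\mu_{2n}\leq1+\eps$. Let $g$ be the eigenfunction and
$\zeta=g'$. Since $g$ is even and has $n$ positive zeros, $\zeta$ vanishes at $0$
and at $n-1$ or more positive points. So $\zeta$ has at least $n$ nodal intervals
in $(0,\infty)$, the unbounded one included. It satisfies
$\zeta''=b\zeta'-(\mu-\eps-w)\zeta$, and therefore
\[
\big(\rho\,(f\zeta'-f'\zeta)\big)'=(1+\eps-\mu)\,\rho f\zeta .
\]
The Wronskian on the left is integrable, because $g,\zeta\in L^2(\rho)$ and
$\zeta'=b\zeta-\mu g$. So it tends to zero along a sequence going to infinity.

Suppose that $f$ has no zero inside some nodal interval of $\zeta$. After changes
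of sign, both functions are positive there. On integrating over the interval, the
left side is nonpositive and the right side is nonnegative. Hence $\mu=1+\eps$,
and $f$ vanishes at the left endpoint. Then $f$ is a multiple of $\zeta$, which
contradicts $f(0)\neq0$. So $f$ has a zero inside each nodal interval, and hence
at least $n$ zeros in $(0,\infty)$. This contradicts the count above. \fin

\begin{remark}
The relevant even exponents $\lambda_2,\dots,\lambda_{2n-2}$ all lie strictly
between $(d-2)/2$ and $(d+2)/2$. The correction--to--scaling exponent
$-\lambda_{2n}$ is positive for every $n\geq2$ and every $2<d<d_n$.
\end{remark}

\begin{remark}
Our theorems concern the fixed points of (\ref{pde}) and the linearized flow. We
have not studied the orbits that connect different fixed points, nor the
hierarchical recursion with a finite block size.
\end{remark}

\end{document}
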